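\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sph}{\mathbb S}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Dihedral rigidity by a large mass limit]{Dihedral rigidity in dimension three\\ by a large mass limit}
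\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gromov's dihedral rigidity conjecture in dimension three, in the form established by Wang, Xie and Yu for maps of nonzero degree from a polyhedral manifold to a convex polyhedron. The proof needs neither elliptic theory at the corners nor a rounding of the corners. We replace the boundary condition by a large potential outside the manifold, with one summand for each face. The dihedral angle hypothesis then gives the sign of the cross terms in the square of this potential.
\end{abstract}

\maketitle

\section{Introduction}

Gromov proposed the following rigidity property of convex polyhedra.

\begin{conjecture}[\cite{Gromov}]\label{conj}
Let $g$ be a smooth metric on a compact convex polyhedron $P\subset\R^n$. Suppose that $g$ has nonnegative scalar curvature, that the faces have nonnegative mean curvature, and that no dihedral angle exceeds its Euclidean value. Then all these inequalities are equalities, and $g$ is flat.
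\end{conjecture}

Li \cite{Li} used capillary surfaces to treat certain three-dimensional cones and prisms, and Lott \cite{Lott} used Dirac operators to prove an analogue for smooth boundaries. Wang, Xie and Yu approached the general case through index theory on polyhedral manifolds \cite{WXY}. In \cite{WXY3} they gave a separate proof in dimension three, which rests on essential self-adjointness at edges and vertices, a gluing formula, and a sequence of surgeries.

A second approach rounds the corners. Brendle \cite{Brendle} carried it out for matching angles, Brendle and Wang \cite{BW} for acute angles, and Bi \cite{Bi} in general. Wang and Xie \cite{WX} have since combined Bi's rounding with capillary hypersurfaces to treat maps of nonzero degree without a spin assumption.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{WXY3}.

\begin{theorem}\label{thm:main}
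Let $P\subset\R^3$ be a compact convex polyhedron, $(M,g)$ a connected spin polyhedral manifold of dimension three, and $f\colon M\to P$ a polyhedral map of nonzero degree. Assume that
\begin{enumerate}[label=$(\arabic*)$]
\item the scalar curvature satisfies $\Sc\ge0$ on $M$,
\item the mean curvature satisfies $H\ge 0$ on every face of $M$, and
\item along every edge of $M$, the dihedral angle is at most the corresponding dihedral angle of $P$.
\end{enumerate}
Then $g$ is flat, every face is totally geodesic, and equality holds in $(3)$. In particular, $\Sc=0$ and $H=0$.
\end{theorem}

The terminology is recalled in Section \ref{sec:setup}. Taking $f$ to be the identity gives Conjecture \ref{conj} for $n=3$.

As in \cite{WXY3,Brendle,Bi}, we look for a parallel twisted spinor whose boundary values match the normal $\nu_i$ of each face of $M$ with the normal $n_i$ of the corresponding face of $P$. We construct it in three steps.

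\textbf{(1).} We solve an equation $Ds+\hat c(\Phi)s=0$ on a smooth neighborhood of $M$, where $D$ is a twisted Dirac operator and $\Phi$ is an $\R^3$-valued function. The classical index theorem provides a nonzero solution for \emph{every} $\Phi$ (Section \ref{sec:dirac}).

\textbf{(2).} Let $u_i$ be the signed distance to the $i$-th face, let $\phi$ be a nondecreasing function that vanishes exactly on $(-\infty,0]$, and let $N_i$ be a unit vector field approximating $n_i$. We take
\[
\Phi=\lambda\sum_i\phi(u_i)N_i,\qquad Y=\lambda\sum_i\phi(u_i)\nu_i,\qquad \nu_i=\nabla u_i,
\]
and write the Lichnerowicz formula in terms of $\nabla s+Y\otimes s$. The terms containing $\phi'$ are then nonnegative, and the coefficient of $\lambda^2$ is
\[
\sum_{i\ne j}\phi(u_i)\phi(u_j)\bigl(\ip{N_i}{N_j}-\ip{\nu_i}{\nu_j}\bigr).
\]
This is nonnegative near $M$ if $\ip{N_i}{N_j}>\ip{\nu_i}{\nu_j}$ wherever two faces meet. As $\lambda\to\infty$, the solution is forced into $M$ and acquires the boundary condition (Section \ref{sec:limit}).

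\textbf{(3).} We obtain the strict inequality by tilting the $n_i$ toward a common direction. Hardy's inequality shows that the cost of doing so is arbitrarily small (Section \ref{sec:proof}).

To our knowledge, the shortest earlier argument is Bi's. Already in dimension three, it requires the second fundamental form of the rounded boundary, a sphere-valued map that turns along each rounded edge at a controlled speed, and trace inequalities that are uniform over the rounded domains. The pointwise computation in (2) replaces all of these. Apart from the index theorem for smooth boundaries, we use only the Lichnerowicz formula and standard facts about Sobolev spaces.

The choice of the pair $(\Phi,Y)$ in (2) appears to be new, but several other ideas are borrowed. Tilting the normals toward a common direction, and then passing to a limit, comes from \cite[Sections 5 and 6.1]{WXY3}. Doing this on a logarithmic scale near the vertices is due to Bi \cite{Bi}. Weighted sums of face normals occur in Brendle's boundary map \cite{Brendle}. Dirac operators with potentials go back to Callias \cite{Callias} and Witten \cite{Witten}; see \cite{CZ} for their use in scalar curvature geometry. That a large exterior mass produces a boundary condition is well known for the MIT bag model \cite{ALMR}, also on convex domains with corners \cite{Pank}.

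\section{Geometric setup of the comparison problem}\label{sec:setup}

In this section, we fix notation and reduce Theorem \ref{thm:main} to the existence of a parallel section.

\subsection{Polyhedral manifolds and polyhedral maps}

Hypothesis (3) forces all dihedral angles of $M$ to be less than $\pi$, so we only need to describe convex corners.

\begin{definition}\label{def:poly}
Let $(X,g)$ be an oriented Riemannian three-manifold without boundary. A compact domain $M\subset X$ is a \emph{polyhedral manifold} if $\partial M$ is covered by finitely many smooth embedded surfaces with the following property. Near each $x\in\partial M$, the set $M$ is the intersection of one closed side of each surface through $x$. The corresponding half-spaces of $T_xX$ intersect in a cone with nonempty interior, and none of them is redundant.
\end{definition}

The \emph{faces} $F_1,\dots,F_m$ are the closures of the components of the set of boundary points that lie on exactly one surface. The \emph{edges} are defined likewise from the points on exactly two surfaces. The remaining boundary points are the \emph{vertices}, and there are finitely many. Any number of faces may meet at a vertex. Distinct faces through a point have distinct outer normals there. Since the tangent cones have interior points, $M$ is a Lipschitz domain.

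\begin{remark}
In \cite{WXY3}, $M$ is a topological manifold whose tangent cone at $x$ may be the cone over any connected spherical polygon. Under hypothesis (3), this gives nothing more general. Indeed, the polygon has all angles less than $\pi$ and is therefore convex. Each ray of the cone then lies in at most two bounding planes. Consequently the intersection of sides in Definition \ref{def:poly} is open and closed in a small connected punctured neighborhood of $x$ in $M$, and so fills it. Compare \cite[Lemma 2.3]{WX}.
\end{remark}

A \emph{polyhedral map} $f\colon M\to P$ is continuous and sends each $F_i$ into a specified face of $P$, with adjacent faces assigned to adjacent faces. The further regularity required in \cite{WXY3} will not be used. Let $\nu_i$ be the outer unit normal of $F_i$, and let $n_i\in\sph^2$ be the outer unit normal of the corresponding face of $P$. Hypothesis (3) says that
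\begin{equation}\label{eq:angle}
|n_i-n_j|\le|\nu_i-\nu_j|\quad\text{along every edge shared by $F_i$ and $F_j$.}
\end{equation}

Let $d_i$ be the signed distance to the surface containing $F_i$, with $\nabla d_i=\nu_i$ on $F_i$. Put $u_i=\eta_id_i-(1-\eta_i)$, where $0\le\eta_i\le1$ is a cutoff function that equals $1$ near $F_i$ and is supported in a small neighborhood of $F_i$. After shrinking $X$ around $M$, we have
\begin{equation}\label{eq:u}
M=\{u_1\le0,\dots,u_m\le0\},\qquad F_i=M\cap\{u_i=0\}.
\end{equation}
We extend $\nu_i$ to $X$ by $\nu_i=\nabla u_i$. Then $|\nu_i|=1$ near $F_i$, and $\dv\nu_i=H$ on $F_i$.

Translate and dilate $P$ so that it contains the ball of radius $2$ about the origin. Then $\ip f{n_i}\ge2$ on $F_i$. Fix a smooth map $a\colon X\to\R^3$ with $|a-f|<1$ on $M$, so that
\begin{equation}\label{eq:a}
\ip a{n_i}>1\quad\text{on }F_i.
\end{equation}
The linear homotopy from $f$ to $a$ has no zeros on $\partial M$. Hence the Brouwer degree of $a|_M$ at the origin is $\deg f$.

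\subsection{Twisted spinors and the boundary condition}

Let $S$ be the spinor bundle of $X$, and let $E=S\otimes\C^2$, with the trivial connection on the second factor. Write $c(v)$ for Clifford multiplication by $v\in TX$ on $S$, and $\hat c(z)$ for Clifford multiplication by $z\in\R^3$ on $\C^2$. The two actions are skew-adjoint and commute. With $\ip\cdot\cdot$ denoting the real part of the Hermitian product, we have
\begin{equation}\label{eq:cliff}
\ip{c(v)s}{c(v')s}=\ip v{v'}|s|^2,\qquad \ip{\hat c(z)s}{\hat c(z')s}=\ip z{z'}|s|^2.
\end{equation}
The Dirac operator of $E$ is $D=\sum_kc(e_k)\nabla_{e_k}$, where $\{e_k\}$ is a local orthonormal frame. The next lemma is standard; compare \cite[Section 2.2]{WXY3}.

\begin{lemma}\label{lem:rigid}
Suppose that a nonzero $s\in H^1(M,E)$ satisfies $\nabla s=0$ and
\begin{equation}\label{eq:bc}
c(\nu_i)s=\hat c(n_i)s\quad\text{on every face }F_i.
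\end{equation}
Then the conclusions of Theorem \ref{thm:main} hold.
\end{lemma}

\begin{proof}
The equation $\nabla s=0$ puts $s$ in $H^k(M,E)$ for all $k$. So $s$ is smooth up to the boundary, and $|s|$ is a positive constant.

The curvature of $E$ annihilates $s$. On a pair of vectors $v,v'$, it acts by Clifford multiplication by the two-form $\frac12R(v,v')$. In dimension three every two-form is decomposable, so a nonzero two-form acts invertibly. Hence the curvature tensor $R$ of $g$ vanishes.

Differentiating \eqref{eq:bc} along a vector $v$ tangent to $F_i$ gives $c(\nabla_v\nu_i)s=0$. Thus $F_i$ is totally geodesic. Finally, \eqref{eq:cliff} and \eqref{eq:bc} give $\ip{\nu_i}{\nu_j}=\ip{n_i}{n_j}$ on $F_i\cap F_j$.
\end{proof}

\section{Two estimates for Dirac operators with a potential}\label{sec:dirac}

In this section, $\Omega\subset X$ is a compact domain with smooth boundary and outer unit normal $\nu$. We use the following classical result.

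\begin{theorem}\label{thm:index}
Let $N\colon\partial\Omega\to\sph^2$ be smooth. Then $c(\nu)s=\hat c(N)s$ is an elliptic boundary condition for $D$. As a map from the $H^1$ sections satisfying this condition to $L^2(\Omega,E)$, the operator $D$ is Fredholm of index $\pm\deg N$. The sign is independent of $\Omega$ and $N$, and it changes when $\hat c$ is replaced by $-\hat c$.
\end{theorem}

This is a case of the index theorem of Atiyah and Bott \cite{AB}; see \cite{BB} for ellipticity and boundary regularity. The value of the index can be read off from \cite[Theorem B.1]{BBHW}. Up to sign, it is half the sum of the indices of the Dirac operators $S^+\otimes L\to S^-\otimes L$ and $S^-\otimes L^*\to S^+\otimes L^*$ on the surface $\partial\Omega$, where $L$ is the pullback of the Hopf bundle by $N$. Both indices equal $\deg L$ by Riemann--Roch. The same theorem is the starting point of \cite{Brendle,Bi} and the last step of the index computation in \cite{WXY3}.

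We fix the sign of $\hat c$ once and for all, so that the index is positive when $\deg N=\deg f$.

For a smooth map $A\colon\Omega\to\R^3$, define the symmetric endomorphism
\[
T_A=[D,\hat c(A)]=\sum_kc(e_k)\,\hat c\bigl(dA(e_k)\bigr).
\]
Its operator norm is at most $\sqrt3\,|dA|\le2|dA|$. Green's formula for $D$, applied to a smooth section $s$ and to $\hat c(A)s$, reads
\begin{equation}\label{eq:green}
2\int_\Omega\ip{Ds}{\hat c(A)s}=\int_\Omega\ip{T_As}s+\int_{\partial\Omega}\ip{c(\nu)s}{\hat c(A)s}.
\end{equation}
Both of our estimates follow from this identity.

\begin{lemma}\label{lem:exist}
Suppose that $\Omega$ is a neighborhood of $M$ and that $a$ has no zeros on $\Omega\setminus M$. For every smooth $\Phi\colon\Omega\to\R^3$, there is a nonzero smooth section $s$ on $\Omega$ such that $Ds+\hat c(\Phi)s=0$ and
\begin{equation}\label{eq:flux}
\int_\Omega\psi\,\ip\Phi a\,|s|^2\le\int_\Omega|d(\psi a)|\,|s|^2\quad\text{for all smooth functions }\psi\ge0.
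\end{equation}
\end{lemma}

\begin{proof}
By excision, the map $N=a/|a|\colon\partial\Omega\to\sph^2$ has degree $\deg f$. The term $\hat c(\Phi)$ is compact as a map $H^1\to L^2$, so it does not change the index in Theorem \ref{thm:index}. Hence $Ds+\hat c(\Phi)s=0$ has a nonzero solution with $c(\nu)s=\hat c(N)s$ on $\partial\Omega$, and this solution is smooth. Taking $A=\psi a$ in \eqref{eq:green} and using \eqref{eq:cliff}, we get
\[
2\int_\Omega\psi\,\ip\Phi a\,|s|^2+\int_{\partial\Omega}\psi\,|a|\,|s|^2=-\int_\Omega\ip{T_{\psi a}s}s\le2\int_\Omega|d(\psi a)|\,|s|^2.\qedhere
\]
\end{proof}

For a vector field $Y$, we write $\nabla^Y_vs=\nabla_vs+\ip Yv s$.

\begin{lemma}\label{lem:lich}
Let $\Phi\colon\Omega\to\R^3$ and the vector field $Y$ be smooth. If $\sigma$ is a smooth section that vanishes near $\partial\Omega$, then
\[
\int_\Omega|D\sigma+\hat c(\Phi)\sigma|^2=\int_\Omega|\nabla^Y\sigma|^2+\int_\Omega\Bigl\langle\Bigl(\frac{\Sc}4+|\Phi|^2-|Y|^2+\dv Y+T_\Phi\Bigr)\sigma,\sigma\Bigr\rangle.
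\]
\end{lemma}

\begin{proof}
By the Lichnerowicz formula and \eqref{eq:green} with $A=\Phi$, the left side equals
\[
\int_\Omega|\nabla\sigma|^2+\Bigl(\frac{\Sc}4+|\Phi|^2\Bigr)|\sigma|^2+\ip{T_\Phi\sigma}\sigma.
\]
Now substitute $|\nabla\sigma|^2=|\nabla^Y\sigma|^2-|Y|^2|\sigma|^2-Y(|\sigma|^2)$ and integrate the last term by parts.
\end{proof}

\section{An existence theorem for polyhedral manifolds}\label{sec:limit}

In this section, we construct an almost parallel section on $M$ under a strict angle comparison. The comparison is imposed on all pairs of faces that meet, including those that meet only at a vertex.

\begin{proposition}\label{prop:limit}
Assume that $\Sc\ge0$ on $M$ and $H\ge0$ on the faces. Let $\psi>0$ be a smooth function on $X$. For each $i$, let $N_i$ be a smooth $\sph^2$-valued map defined near $F_i$. Suppose that
\begin{enumerate}[label=$(\alph*)$]
\item $\ip{N_i}a>1$ on $F_i$,
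\item $\ip{N_i}{N_j}>\ip{\nu_i}{\nu_j}$ on $F_i\cap F_j$ whenever $i\ne j$, and
\item $2|dN_i|<\psi$ on $F_i$.
\end{enumerate}
Then there is $s\in H^1(M,E)$ with $\|s\|_{L^2(M)}=1$ such that $c(\nu_i)s=\hat c(N_i)s$ on every $F_i$ and
\begin{equation}\label{eq:energy}
\int_M|\nabla s|^2\le\int_M|d(\psi a)|\,|s|^2.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1. The potential.}
By \eqref{eq:u}, as a compact neighborhood $\Omega$ of $M$ shrinks to $M$, the sets $\Omega_i=\Omega\cap\{u_i\ge0\}$ shrink to $F_i$ and the sets $\Omega_i\cap\Omega_j$ shrink to $F_i\cap F_j$. Recall that $\dv\nu_i=H\ge0$ on $F_i$. We can therefore fix $\Omega$, with smooth boundary, so small that $N_i$ is defined near $\Omega_i$ and
\begin{gather*}
|\nu_i|=1,\qquad\ip{N_i}a>1,\qquad\dv\nu_i-2|dN_i|>-\psi\quad\text{on }\Omega_i,\\
\ip{N_i}{N_j}>\ip{\nu_i}{\nu_j}\quad\text{on }\Omega_i\cap\Omega_j\text{ for }i\ne j.
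\end{gather*}
The $\Omega_i$ cover $\Omega\setminus M$, so $a$ has no zeros there.

Fix a smooth nondecreasing function $\phi\colon\R\to[0,\infty)$ whose zero set is $(-\infty,0]$. For $\lambda>0$, define on $\Omega$
\[
w=\sum_i\phi(u_i),\qquad\Phi=\lambda\sum_i\phi(u_i)N_i,\qquad Y=\lambda\sum_i\phi(u_i)\nu_i,
\]
where the $i$-th summand is zero outside $\Omega_i$. These are smooth, and the zero set of $w$ is $M$. Our choice of $\Omega$ gives
\begin{equation}\label{eq:confine}
\ip\Phi a\ge\lambda w\ge|Y|
\end{equation}
and
\begin{equation}\label{eq:cross}
|\Phi|^2-|Y|^2=\lambda^2\sum_{i\ne j}\phi(u_i)\phi(u_j)\bigl(\ip{N_i}{N_j}-\ip{\nu_i}{\nu_j}\bigr)\ge0.
\end{equation}
Since $c(\nu_i)\hat c(N_i)$ is a symmetric involution on $\Omega_i$, we also have
\begin{equation}\label{eq:first}
\begin{split}
\dv Y+T_\Phi&=\lambda\sum_i\phi'(u_i)\bigl(1+c(\nu_i)\hat c(N_i)\bigr)+\lambda\sum_i\phi(u_i)\bigl(\dv\nu_i+T_{N_i}\bigr)\\
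&\ge-\lambda w\psi.
\end{split}
\end{equation}

\textbf{Step 2. Estimates independent of $\lambda$.}
Let $s_\lambda$ be the section given by Lemma \ref{lem:exist}, normalized by $\|s_\lambda\|_{L^2(\Omega)}=1$. In the rest of this proof, $C$ denotes constants independent of $\lambda$. We apply \eqref{eq:flux} to the functions $1$ and $\psi$. By \eqref{eq:confine},
\begin{equation}\label{eq:mass}
\int_\Omega\lambda w\,|s_\lambda|^2\le C,\qquad\int_\Omega\lambda w\psi\,|s_\lambda|^2\le\int_\Omega|d(\psi a)|\,|s_\lambda|^2.
\end{equation}
Fix a cutoff function $0\le\zeta\le1$ that equals $1$ near $M$ and vanishes near $\partial\Omega$. The section $\sigma_\lambda=\zeta s_\lambda$ satisfies $D\sigma_\lambda+\hat c(\Phi)\sigma_\lambda=c(\nabla\zeta)s_\lambda$. Lemma \ref{lem:lich}, together with \eqref{eq:cross}, \eqref{eq:first} and \eqref{eq:mass}, yields
\begin{equation}\label{eq:grad}
\int_\Omega|\nabla^Y\sigma_\lambda|^2\le\int_\Omega\Bigl(|\nabla\zeta|^2-\frac{\Sc}4\,\zeta^2+|d(\psi a)|\Bigr)|s_\lambda|^2\le C.
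\end{equation}

\textbf{Step 3. Convergence.}
We first show that $s_\lambda\to0$ in $L^2(\Omega\setminus M)$ as $\lambda\to\infty$. Pointwise,
\[
\bigl|\nabla|\sigma_\lambda|^2\bigr|\le2|\nabla^Y\sigma_\lambda|\,|\sigma_\lambda|+2\lambda w\,|\sigma_\lambda|^2.
\]
By \eqref{eq:mass} and \eqref{eq:grad}, the functions $|\sigma_\lambda|^2$ are bounded in $W^{1,1}(\Omega)$, hence in $L^{3/2}(\Omega)$. Let $\delta>0$ be so small that $\zeta=1$ on $\{w<\delta\}$. We use H\"older's inequality on $\{0<w<\delta\}$ and \eqref{eq:mass} on $\{w\ge\delta\}$ to get
\[
\int_{\Omega\setminus M}|s_\lambda|^2\le C\vol\bigl(\{0<w<\delta\}\bigr)^{1/3}+\frac C{\lambda\delta},
\]
with $C$ independent of $\delta$. Letting first $\lambda\to\infty$ and then $\delta\to0$ proves the claim.

On $M$ we have $Y=0$ and $\zeta=1$, so $s_\lambda$ is bounded in $H^1(M,E)$ by \eqref{eq:grad}. Along a sequence $\lambda\to\infty$, it converges to some $s$, weakly in $H^1(M,E)$ and strongly in $L^2(M,E)$. By the claim, $\|s\|_{L^2(M)}=1$. Passing to the limit in the first inequality of \eqref{eq:grad} gives \eqref{eq:energy}, because $\nabla\zeta=0$ and $\Sc\ge0$ on $M$.

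\textbf{Step 4. The boundary condition.}
Let $B$ be a small ball in $X$ centered at an interior point of $F_i$. On $B$ we have $\zeta=1$, $\Phi=\lambda\phi(u_i)N_i$ and $Y=\lambda\phi(u_i)\nu_i$. Put
\[
\xi_\lambda=\bigl(c(\nu_i)-\hat c(N_i)\bigr)s_\lambda .
\]
By \eqref{eq:grad} and the product rule, $\nabla^Y\xi_\lambda$ is bounded in $L^2(B)$. The equation for $s_\lambda$ gives
\[
\lambda\phi(u_i)\,\xi_\lambda=c(Y)s_\lambda+Ds_\lambda=\sum_kc(e_k)\nabla^Y_{e_k}s_\lambda,
\]
so $Y\otimes\xi_\lambda$ is bounded in $L^2(B)$ as well. Subtracting, we see that $\xi_\lambda$ is bounded in $H^1(B,E)$. Its $L^2$ limit therefore lies in $H^1(B,E)$. This limit equals $(c(\nu_i)-\hat c(N_i))s$ on $B\cap M$ and vanishes on $B\setminus M$, so its trace on $B\cap F_i$ is zero. Such balls cover $F_i$ up to a set of area zero, and the proof is complete.
\end{proof}

\section{The rigidity theorem}\label{sec:proof}

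In this section, we construct maps $N_i$ to which Proposition \ref{prop:limit} applies, and we deduce Theorem \ref{thm:main}.

\subsection{A contraction lemma}

The following is a variant of \cite[Lemma 6.2]{WXY3}.

\begin{lemma}\label{lem:tilt}
Let $a\in\R^3$ and $t\ge0$. For unit vectors $n$ with $\ip na>1$, set $n^t=(n+ta)/|n+ta|$. Then any two such vectors $n_1,n_2$ satisfy
\[
|n_i+ta|\ge1+t,\qquad\ip{n_i^t}a>1,\qquad|n_1^t-n_2^t|\le\frac{|n_1-n_2|}{1+t}.
\]
\end{lemma}

\begin{proof}
The first inequality follows from $\ip{n_i+ta}{n_i}\ge1+t$. The second holds because $\ip{n_i^t}a$ is the derivative of the convex function $t\mapsto|n_i+ta|$, and it exceeds $1$ at $t=0$. For the third, put $x=n_1+ta$ and $y=n_2+ta$ in the identity
\[
|x-y|^2=\bigl(|x|-|y|\bigr)^2+|x|\,|y|\,\Bigl|\frac x{|x|}-\frac y{|y|}\Bigr|^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Choose a function $r\colon X\to[0,\frac12]$ that equals the distance to the set of vertices near that set, and is smooth and positive elsewhere. Since $M$ is a Lipschitz domain, $H^1$ sections extend boundedly across $\partial M$. Hardy's inequality in $\R^3$ then gives
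\begin{equation}\label{eq:hardy}
\int_M\frac{|s|^2}{r^2}\le C\int_M\bigl(|s|^2+|\nabla s|^2\bigr)\quad\text{for all }s\in H^1(M,E).
\end{equation}
From now on, constants are independent of the parameter $\eps\in(0,1)$. Define smooth functions
\[
\rho=\sqrt{r^2+e^{-2/\eps^2}}<1,\qquad t=\eps\log\frac1\rho .
\]
Then $t=1/\eps$ at the vertices, and on $M$ we have
\begin{equation}\label{eq:t}
0<t\le\frac\eps\rho,\qquad|d\rho|\le C,\qquad|dt|\le\frac{C\eps}\rho.
\end{equation}
By \eqref{eq:a}, we may define near $F_i$
\[
N_i^\eps=\frac{n_i+ta}{|n_i+ta|}.
\]

We check the hypotheses of Proposition \ref{prop:limit}. Condition $(a)$ is part of Lemma \ref{lem:tilt}. Condition $(b)$ is equivalent to $|N_i^\eps-N_j^\eps|<|\nu_i-\nu_j|$, and we recall that $\nu_i\ne\nu_j$ on $F_i\cap F_j$. A point of $F_i\cap F_j$ that is not a vertex lies on an edge shared by the two faces. There, Lemma \ref{lem:tilt} and \eqref{eq:angle} give
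\[
|N_i^\eps-N_j^\eps|\le\frac{|\nu_i-\nu_j|}{1+t}<|\nu_i-\nu_j|.
\]
At a vertex, Lemma \ref{lem:tilt} gives $|N_i^\eps-N_j^\eps|\le2\eps$. As there are finitely many vertices, $(b)$ holds for all small $\eps$. Finally, $|n_i+ta|\ge1$ on $F_i$, so \eqref{eq:t} gives
\[
|dN_i^\eps|\le|d(ta)|\le\frac{C\eps}\rho\quad\text{on }F_i.
\]
Thus $(c)$ holds with $\psi=C_1\eps/\rho$ for a large constant $C_1$. For this function, $|d(\psi a)|\le C\eps/\rho^2\le C\eps/r^2$ on $M$.

Proposition \ref{prop:limit} now provides sections $s_\eps\in H^1(M,E)$ of unit $L^2$ norm with
\begin{equation}\label{eq:bceps}
c(\nu_i)s_\eps=\hat c(N_i^\eps)s_\eps\quad\text{on }F_i.
\end{equation}
By \eqref{eq:energy} and \eqref{eq:hardy}, they satisfy
\[
\int_M|\nabla s_\eps|^2\le C\eps\int_M\frac{|s_\eps|^2}{r^2}\le C\eps\Bigl(1+\int_M|\nabla s_\eps|^2\Bigr).
\]
Hence $\nabla s_\eps\to0$ in $L^2$ as $\eps\to0$. By Rellich's theorem, a subsequence converges in $H^1(M,E)$ to a section $s$ with $\|s\|_{L^2(M)}=1$ and $\nabla s=0$. The traces then converge in $L^2(\partial M)$. Since $0<t\le\eps/r$, the unit vectors $N_i^\eps$ converge to $n_i$ at every point of $F_i$ other than the vertices. By dominated convergence, \eqref{eq:bceps} passes to the limit and gives \eqref{eq:bc}. Theorem \ref{thm:main} now follows from Lemma \ref{lem:rigid}. \qed

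\begin{thebibliography}{99}

\bibitem{ALMR} N. Arrizabalaga, L. Le Treust, A. Mas and N. Raymond, \emph{The MIT bag model as an infinite mass limit}, arXiv:1808.09746.

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The index problem for manifolds with boundary}, Differential Analysis (Bombay Colloq., 1964), Oxford Univ. Press, 1964, 175--186.

\bibitem{BB} C. B\"ar and W. Ballmann, \emph{Guide to elliptic boundary value problems for Dirac-type operators}, Arbeitstagung Bonn 2013, Progr. Math. 319, Birkh\"auser, 2016, 43--80.

\bibitem{BBHW} C. B\"ar, S. Brendle, B. Hanke and Y. Wang, \emph{Scalar curvature rigidity of warped product metrics}, SIGMA \textbf{20} (2024), Paper No. 035; arXiv:2306.04015.

\bibitem{Bi} Y. Bi, \emph{Dihedral rigidity for convex polytopes by smooth approximation}, arXiv:2608.06320.

\bibitem{Brendle} S. Brendle, \emph{Scalar curvature rigidity of convex polytopes}, Invent. Math. \textbf{235} (2024), 669--708.

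\bibitem{BW} S. Brendle and Y. Wang, \emph{On Gromov's rigidity theorem for polytopes with acute angles}, arXiv:2308.08000.

\bibitem{Callias} C. Callias, \emph{Axial anomalies and index theorems on open spaces}, Comm. Math. Phys. \textbf{62} (1978), 213--234.

\bibitem{CZ} S. Cecchini and R. Zeidler, \emph{Scalar and mean curvature comparison via the Dirac operator}, Geom. Topol. \textbf{28} (2024), 1167--1212.

\bibitem{Gromov} M. Gromov, \emph{Dirac and Plateau billiards in domains with corners}, Cent. Eur. J. Math. \textbf{12} (2014), 1109--1156.

\bibitem{Li} C. Li, \emph{A polyhedron comparison theorem for $3$-manifolds with positive scalar curvature}, Invent. Math. \textbf{219} (2020), 1--37.

\bibitem{Lott} J. Lott, \emph{Index theory for scalar curvature on manifolds with boundary}, Proc. Amer. Math. Soc. \textbf{149} (2021), 4451--4459.

\bibitem{Pank} K. Pankrashkin, \emph{MIT bag in non-smooth convex domains}, arXiv:2509.20958.

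\bibitem{WX} J. Wang and Z. Xie, \emph{Dihedral rigidity and $2$-systolic inequality without spin}, arXiv:2612.29971.

\bibitem{WXY} J. Wang, Z. Xie and G. Yu, \emph{On Gromov's dihedral extremality and rigidity conjectures}, arXiv:2112.01510.

\bibitem{WXY3} J. Wang, Z. Xie and G. Yu, \emph{Gromov's dihedral rigidity conjecture in dimension three}, arXiv:2606.30130.

\bibitem{Witten} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982), 661--692.

\end{thebibliography}

\end{document}
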